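\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Nodal domains without positive correlations or symmetry]{Boundedness of the nodal domains of planar Gaussian fields without positive correlations or symmetry}
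\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two classes of smooth stationary centred Gaussian fields on the plane: sums of independent processes along any $k\ge2$ directions, and arbitrary fields whose correlations tend to zero. For both classes we prove that the nodal domains are bounded almost surely, under a variance condition that holds for all short-range covariances with non-zero integral. The proof rests on an extension of Pitt's theorem, with optimal exponent, to fields that are not positively correlated. We also prove, without the variance condition and without symmetry assumptions, that the critical level is zero as soon as correlations at distance $r$ are $o(1/\log\log r)$. This confirms a conjecture of Muirhead on additive fields at all non-zero levels, and under the variance condition also at level zero.
\end{abstract}
\maketitle

\section{Introduction}

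Consider a smooth centred stationary Gaussian field $f$ on $\R^2$ with covariance $\kappa(x)=\E[f(0)f(x)]$. By analogy with the Harris--Kesten theorem, one expects in great generality that:
\begin{enumerate}
\item[(H)] For $\ell\le0$, the set $\{f\le\ell\}$ almost surely has no unbounded component;
\item[(K)] For $\ell>0$, it almost surely has exactly one unbounded component.
\end{enumerate}
Alexander \cite{al96} proved (H) under mild conditions when $\kappa\ge0$, which by Pitt's theorem \cite{pi82} is exactly when $f$ satisfies the FKG inequality. Without positivity, Muirhead, Rivera and Vanneuville \cite{mrv} proved (H) at levels $\ell<0$ when $\kappa\to0$ and $f$ has the symmetries of the square. They also proved (K) when $f$ is isotropic and $\kappa(x)(\log\log|x|)^{2+\delta}\to0$ for some $\delta>0$. They left the level $\ell=0$, that is, the boundedness of the nodal domains, as a conjecture. On lattices this level has been treated for small perturbations of positively associated models \cite{bg17}.

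The first continuous examples without FKG for which (H) holds in full are due to Muirhead \cite{mu22}. He proved (H) and (K) for additive fields $g_1(x_1)+g_2(x_2)$, where the $g_i$ are independent $C^2$ stationary Gaussian processes whose covariances satisfy Berman's condition $K_i(t)\log|t|\to0$. His proof builds blocking rectangles from the extrema of $g_1$ and $g_2$, and is specific to two summands. He conjectured that the result holds for any number of summands and any directions \cite[Section 1.3]{mu22}.

We develop a different method, which applies to any number of directions and also to fields with no additive structure.

\subsection{Boundedness of the nodal domains}
Our setting is the following.

\begin{assumption}\label{a}
The field $f$ is of one of two types:
\begin{enumerate}
\item[(A)] $f(x)=\sum_{i=1}^k g_i(\langle x,v_i\rangle)$, where $k\ge2$, the unit vectors $v_i$ are pairwise non-parallel, and the $g_i$ are independent, non-zero, almost surely $C^2$, centred stationary Gaussian processes whose covariances $K_i$ tend to zero at infinity;
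\item[(B)] $f$ is a non-zero, almost surely $C^2$, centred stationary Gaussian field with $\kappa(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
We set $\psi(r)=\sum_i\sup_{|t|\ge r}|K_i(t)|$ in case (A), and $\psi(r)=\sup_{|x|\ge r}|\kappa(x)|$ in case (B).
\end{assumption}

For a centred Gaussian field $f$, let $q(f)$ be the least $q\in[1,\infty)$ such that
\begin{equation}\label{e:q}
\Var Y+\Var Z\le q\,\Var(Y+Z)
\end{equation}
whenever $Y$ and $Z$ are finite linear combinations of values of $f$ with \emph{non-negative} coefficients. If there is no such $q$, put $q(f)=\infty$. Thus $q(f)=1$ if and only if $f$ is positively correlated.

\begin{theorem}\label{t:main}
Let $f$ satisfy Assumption \ref{a}.
\begin{enumerate}[(i)]
\item Suppose that $q(f)<\infty$. Then almost surely every component of $\{f\le0\}$ is bounded. Consequently (H) holds, and all level sets have bounded components.
\item Suppose that $\psi(r)\log\log r\to0$. Then $\{f\le\ell\}$ almost surely has no unbounded component if $\ell<0$, and exactly one if $\ell>0$.
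\end{enumerate}
\end{theorem}

Finiteness of $q(f)$ is far weaker than positivity of $\kappa$, and is easy to check.

\begin{proposition}\label{p:crit}
In case (A) we have $q(f)\le\max_i q(g_i)$. Moreover, let $g$ be a continuous centred stationary Gaussian field on $\R^d$ with covariance $K$, whose spectral measure $\rho$ dominates a positive multiple of Lebesgue measure near the origin. Then $q(g)<\infty$ provided that, for some $C,\delta>0$,
\[ \text{either}\quad K(x)\ge-C(1+|x|)^{-d-\delta}\qquad\text{or}\quad \rho(d\xi)\le C(1+|\xi|)^{-d-\delta}\,d\xi . \]
\end{proposition}

An integrable covariance has a continuous spectral density, whose value at the origin is proportional to the integral of the covariance. This gives:

\begin{corollary}\label{c:short}
Under Assumption \ref{a}, both (H) and (K) hold if, for some $\delta>0$:
\begin{itemize}
\item in case (A), $K_i(t)=O(|t|^{-1-\delta})$ and $\int K_i\ne0$ for each $i$;
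\item in case (B), $\kappa(x)=O(|x|^{-2-\delta})$ and $\int\kappa\ne0$.
\end{itemize}
\end{corollary}

For example, one may take $K_i(t)=\cos(t)e^{-t^2}$ with any $k\ge2$ directions. The second criterion in Proposition \ref{p:crit} also covers oscillating kernels that are not integrable. It gives (H) and (K) for the band-limited field $\kappa(x)=2J_1(|x|)/|x|$, whose spectral measure is uniform on the unit disc.

\begin{remark}
In case (A), part (ii) proves the conjecture of \cite{mu22} at all levels $\ell\ne0$. It also replaces $\log$ by $\log\log$ in the decay assumption, which is new even for $k=2$. Part (i) proves the conjecture at $\ell=0$, with no rate of decay, whenever each $q(g_i)$ is finite.
\end{remark}

\begin{remark}
In case (B), part (i) proves the conjecture of \cite{mrv} for all fields with $q(f)<\infty$, and needs no symmetry. To our knowledge, boundedness of the nodal domains was not known for any smooth stationary Gaussian field whose covariance changes sign and decays in every direction. Part (ii) removes the isotropy assumption from the supercritical result of \cite{mrv}, as was asked there, and lowers the exponent $2+\delta$ to $1$.
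\end{remark}

\subsection{A weak FKG inequality}
The quantity $q(f)$ enters through the next result, which needs neither stationarity nor planarity. A set $A$ of functions is \emph{increasing} if $u\in A$ and $u'\ge u$ imply $u'\in A$.

\begin{theorem}\label{t:fkg}
Let $f$ be a continuous centred Gaussian field on $\R^d$ and let $q\in[1,\infty)$. The inequality
\begin{equation}\label{e:fkg}
\P(f\in A\cap B)\ge\big(\P(f\in A)\,\P(f\in B)\big)^{q}
\end{equation}
holds for all increasing Borel sets $A,B\subset C(\R^d)$ if and only if $q\ge q(f)$.
\end{theorem}

The case $q=1$ is Pitt's theorem. Any finite $q$ is enough for the `square-root trick' of percolation theory, and this is how we use \eqref{e:fkg}.

\subsection{Further discussion and related work}
Our method does not reach the level $\ell=0$ when $q(f)=\infty$. This happens when the spectral measure vanishes near the origin (Remark \ref{r:gap}), so the random plane wave remains open. Two earlier results apply to such fields and are not recovered here: the level $\ell=0$ for $k=2$ under Berman's condition \cite{mu22}, and the levels $\ell<0$ for symmetric fields with arbitrarily slow decay \cite{mrv}. Note that stationarity and finite energy alone do not prevent two infinite clusters of opposite types from coexisting in the plane \cite{hm09}.

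Several ingredients of the proofs come from earlier work. Part (i) ends with a variant of Zhang's argument (see \cite{gr99}). It is prepared by a Burton--Keane count \cite{bk89} and by a Cameron--Martin shift in place of finite energy, an idea used by Severo \cite{se22}. His shifts are integrable, which is impossible in case (A), so we control the shift by a recurrence argument instead. Proposition \ref{p:half} is close to the half-plane results of Klausen and Kravitz \cite{kk26} (see also \cite{ti26}), who assume finite energy or finitely many infinite clusters.

For part (ii) we study thresholds by hypercontractivity, following \cite{ch14,ta15,mrv,mu22}, and we delocalise them by averaging over translations, in the spirit of \cite{bks03}. The arms and arches below resemble the arms and bridges of \cite{kt23}, but we need no Russo--Seymour--Welsh estimate. Finally, the technique of proving Gaussian inequalities by combining drifts in a variational formula is due to Borell \cite{bo00} (see also \cite{le13}).

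\section{Proof of the main results}\label{s:main}

We first collect some standard facts. We then state three propositions, which are proved in Sections \ref{s:lines} and \ref{s:conc}, and deduce Theorem \ref{t:main}. Theorem \ref{t:fkg} and Proposition \ref{p:crit} are proved in Section \ref{s:fkg}, which does not rely on the other sections. Constants $c,C>0$ may depend on the law of $f$, and $B_R$ is the open disc of radius $R$ about the origin.

\smallskip
\emph{Regularity.} Since $\kappa$ is not constant on any line through the origin, the vector $(f(0),\nabla f(0))$ is non-degenerate. By Bulinskaya's lemma \cite[Chapter 6]{aw09}, any given level is almost surely a regular value of $f$. Likewise $\{f=0\}$ almost surely avoids any given point and is transversal to any given line or circle. By Rice's formula, the expected number of zeros on a segment or circle is at most $C$ times its length.

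The components of $\{f=0\}$, or \emph{nodal lines}, are therefore Jordan curves or properly embedded copies of $\R$. The components of $\{f\ne0\}$ are the \emph{nodal domains}, and the components of $\{f\le0\}$ are the closures of the negative ones. Each nodal line separates the plane, so the domains and the lines are the vertices and edges of a tree. An unbounded line borders two unbounded domains, and a bounded line cannot separate two unbounded domains. Hence the unbounded domains and lines form a subtree $\mathcal T_\infty$, possibly empty.

\smallskip
\emph{Ergodicity.} Call a unit vector $e$ \emph{mixing} if $\langle e,v_i\rangle\ne0$ for all $i$; in case (B) every unit vector is mixing. Then $\kappa(x+te)\to0$ as $|t|\to\infty$, locally uniformly in $x$, so $f$ is ergodic under translation by $e$. Since $f$ and $-f$ have the same law, we obtain:
\begin{enumerate}
\item[(S)] There is no random sign $\sigma(f)\in\{\pm1\}$ that is invariant under translation by $e$ and satisfies $\sigma(-f)=-\sigma(f)$ almost surely.
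\end{enumerate}

\emph{Parity.} Let $\Omega$ be a closed half-plane or the complement of an open disc, with $\partial\Omega$ transversal to $\{f=0\}$. A \emph{root} of $\Omega$ is a point of $\partial\Omega$ lying in an unbounded component of $\{f=0\}\cap\Omega$.
\begin{enumerate}
\item[(P)] If $x,y\in\partial\Omega$ lie in unbounded components of $\{f>0\}\cap\Omega$ and $\{f<0\}\cap\Omega$ respectively, then every arc of $\partial\Omega$ from $x$ to $y$ contains a root.
\end{enumerate}
Indeed, the arc contains an odd number of zeros. If none were a root, one of them would be joined in $\{f=0\}\cap\Omega$ to a point of $\partial\Omega$ outside the arc. This would cut off $x$ or $y$ from infinity.

\smallskip
The first proposition rules out percolation at level zero in a suitable half-plane.

\begin{proposition}[A half-plane without percolation]\label{p:half}
There is a mixing vector $e$ such that the following holds almost surely for both closed half-planes $\Omega$ bounded by $\R e$: there are no roots, and every component of $\{f\le0\}\cap\Omega$ that meets $\partial\Omega$ is bounded.
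\end{proposition}

We rotate the coordinates so that $e=e_1$. We write $\HH=\R\times[0,\infty)$ and identify its boundary, \emph{the axis}, with $\R$.

\begin{proposition}[Finitely many unbounded lines]\label{p:finite}
If $q(f)<\infty$, then almost surely there are only finitely many unbounded nodal lines.
\end{proposition}

The \emph{threshold} of a non-empty family $\mathcal P$ of compact paths is $T_{\mathcal P}(f)=\inf_{\gamma\in\mathcal P}\max_\gamma f$. The next estimate is uniform in $\mathcal P$.

\begin{proposition}[Sharp threshold up to translation]\label{p:sharp}
Suppose that $\psi(r)\log\log r\to0$, and let $\eps\in(0,1]$. There is $w_0$ such that, for all integers $w\ge w_0$ and all $\mathcal P$ with $\P(T_{\mathcal P}\le0)\ge1/2$,
\[ \P\big(\gamma+ze_1\subset\{f<\eps\}\text{ for some }\gamma\in\mathcal P\text{ and }z\in\{1,\dots,w\}\big)\ge1-(\log w)^{-2}. \]
\end{proposition}

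\begin{proof}[Proof of Theorem \ref{t:main}(i)]
By Proposition \ref{p:finite} and ergodicity, the number of unbounded nodal lines is almost surely a finite constant $N$. It suffices to show that $N=0$. In that case there is at most one unbounded nodal domain, and by ergodicity and (S) there is none.

Suppose that $N\ge1$, and put $q=q(f)$, $m=2N+2$ and $\eta=1/(2m)$. For an arc $J\subset\partial B_R$, let $p(J)$ be the probability that $J$ meets no unbounded component of $\{f>0\}\setminus B_R$. Theorem \ref{t:fkg}, applied to $-f$, gives
\begin{equation}\label{e:sqrt}
p(J\cup J')\ge\big(p(J)p(J')\big)^q .
\end{equation}
If an unbounded nodal line meets $B_R$, then its positive side provides such a component meeting $\partial B_R$. Hence $p(\partial B_R)\to0$ as $R\to\infty$.

Partition $\partial B_R$ into finitely many arcs, each so short that $f$ is negative on it with probability at least $1/3$. Going round the circle, merge consecutive short arcs into arcs $J_1,\dots,J_n$, closing $J_i$ as soon as $p(J_i)\le\eta$. One arc with $p>\eta$ may be left over. By \eqref{e:sqrt}, all these arcs have $p\ge(\eta/3)^q$. If $n<m$, repeated use of \eqref{e:sqrt} bounds $p(\partial B_R)$ below by a positive constant depending only on $m$ and $q$. So $n\ge m$ for large $R$.

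Now use the union bound and the symmetry $f\mapsto-f$. With probability at least $1-m\eta=1/2$, each of $J_1,J_3,\dots,J_{m-1}$ meets an unbounded component of $\{f>0\}\setminus B_R$, and each of $J_2,J_4,\dots,J_m$ meets one of $\{f<0\}\setminus B_R$. By (P), the circle then carries at least $m$ roots. But each unbounded nodal line gives at most two roots, and $m>2N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Fix $\eps\in(0,1]$. We construct an unbounded component of $\{f<\eps\}$ in each of the two half-planes, and then show that they are joined.

\smallskip
\emph{Step 1: Arms and arches at level zero.} Let $I$ be a compact interval of the axis and let $n>0$. An \emph{$(I,n)$-arm} is a path in $\HH$ from $I$ to $\R\times\{n\}$. An \emph{$(I,n)$-arch} is a path in $\R\times[0,n]$ whose endpoints lie on the axis and bound an interval containing $I$. By planarity:
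\begin{enumerate}[(a)]
\item An $(I,n)$-arch meets every $(I',n')$-arm with $I'\subset I$ and $n'\ge n$.
\item If $I\cap I'\ne\emptyset$, the union of an $(I,n)$-arch and an $(I',n)$-arch contains an $(I\cup I',n)$-arch.
\end{enumerate}
For (b), either the pairs of endpoints are nested and the outer arch suffices, or they interlace and the arches meet.

Let $I_j=[-2^j,2^j]$. Let $L_j$ be the greatest height reached by the finitely many components of $\{f\le0\}\cap\HH$ that meet $I_j$, with $L_j=0$ if there are none. It is finite by Proposition \ref{p:half}. Let $n_j$ be the least median of $L_j$. The sequence $(n_j)$ is non-decreasing, and by ergodicity it is positive for large $j$. We consider only such $j$.

If $L_j\ge n_j$, then $\{f\le0\}$ contains an $(I_j,n_j)$-arm. We claim that if $L_j\le n_j$, then $\{f\ge0\}$ contains an $(I_j,n_j)$-arch. The zeros of $f$ cut $I_j$ into finitely many closed intervals $I$, and by (b) it is enough to find an $(I,n_j)$-arch for each. If $f\ge0$ on $I$, take $I$ itself. Otherwise $I$ lies in a bounded component of $\{f\le0\}\cap\HH$ of height at most $n_j$. Take the nodal arc in $\HH$ that starts at the leftmost point of this component on the axis. The field is positive on the outer side of this arc, so the arc encloses the component and is an $(I,n_j)$-arch.

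Since $f$ and $-f$ have the same law, Proposition \ref{p:sharp} applies both to the family of $(I_j,n_j)$-arms and to the family of $(I_j,n_j)$-arches.

\smallskip
\emph{Step 2: Percolation in the half-plane.} Take $w=2^{j-1}$, so that $I_{j-1}\subset I_j+z\subset I_{j+1}$ for $1\le z\le w$. With probability $1-O(j^{-2})$, the set $\{f<\eps\}$ contains an $(I_{j+1},n_j)$-arm $\alpha_j$ and an $(I_{j-1},n_j)$-arch. Eight translates of $I_{j-1}$ cover $I_{j+2}$. So by stationarity and (b), with probability $1-O(j^{-2})$ it also contains an $(I_{j+2},n_j)$-arch $\beta_j$.

By the Borel--Cantelli lemma, $\alpha_j$ and $\beta_j$ exist for all large $j$. By (a), $\beta_j$ meets both $\alpha_j$ and $\alpha_{j+1}$. Hence $\{f<\eps\}\cap\HH$ almost surely has a component $U$ which is \emph{spanning}, meaning that its intersection with the axis is unbounded in both directions.

Any two path-connected spanning subsets of $\HH$ intersect, since they contain paths with interlaced endpoints. So $U$ is unique, and it intersects the spanning component $U'$ of $\{f>-\eps\}\cap\HH$, which exists by symmetry. As $f(-\,\cdot)$ has the law of $f$, we may define $D$ and $D'$ in the same way in the lower half-plane.

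\smallskip
\emph{Step 3: Joining the two half-planes.} Form the bipartite graph whose vertices are the components of $\{f<\eps\}$ and the components of $\{f>-\eps\}$ in $\R^2$, two being adjacent if they intersect. This graph is a tree. Indeed, it is the nerve of a cover of $\R^2$ by connected open sets, so it is connected, and the map from $\R^2$ to the nerve given by a partition of unity is surjective on fundamental groups.

Let $u,u',d,d'$ be the vertices containing $U,U',D,D'$, where $u,d$ are components of $\{f<\eps\}$ and $u',d'$ of $\{f>-\eps\}$. Then $uu'$ and $dd'$ are edges. The event $\{u=d\}$ is invariant under horizontal translations. Suppose that it has probability zero. By symmetry so does $\{u'=d'\}$, and so the two edges almost surely share no vertex. Exactly one of $u,u'$ is then nearer in the tree to the edge $dd'$. This choice is invariant under horizontal translations and is reversed by $f\mapsto-f$, contradicting (S). Therefore almost surely some path in $\{f<\eps\}$ links $U$ to $D$.

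\smallskip
\emph{Step 4: Conclusion.} For some $r$, such a link lies in $B_r$ with positive probability. By ergodicity, there are almost surely links in $B_r+ze_1$ for arbitrarily large $z$ of both signs. Let $x$ be a point of the axis with $f(x)>\eps$. Take a link lying entirely to its right and one lying entirely to its left, and join them by a path in $U$ and a path in $D$. This gives a closed curve in $\{f<\eps\}$. Its four pieces avoid $x$ and lie, in turn, in the half-planes to the right of, above, to the left of and below $x$. It therefore winds once around $x$, and the component of $x$ in $\{f>\eps\}$ is bounded.

By stationarity the same holds on every horizontal line of rational height. So all components of the open set $\{f>\eps\}$ are bounded. Given $\ell>0$, choose $\eps<\ell$. Then $\{f\ge\ell\}$ has bounded components, and by symmetry so does $\{f\le-\ell\}$. The set $\{f\le\ell\}$ contains $U$, so it has an unbounded component. Since $\ell$ is almost surely a regular value, two such components would be separated by an unbounded component of $\{f=\ell\}$, and there is none.
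\end{proof}

\section{Unbounded nodal lines}\label{s:lines}

Here we prove Propositions \ref{p:half} and \ref{p:finite}. Both rely on the tree structure of the nodal domains.

\begin{proof}[Proof of Proposition \ref{p:half}]
For $x,y$ outside the nodal set, let $d(x,y)$ be the least number of times that a path from $x$ to $y$ meets the nodal set. This is the distance between their domains in the tree. Using the straight segment, $\E\,d(x,y)\le C|x-y|$.

By Kingman's subadditive ergodic theorem, $d(0,nx)/n$ converges in $L^1$. The limit is translation invariant, because $\E|d(0,nx)-d(y,y+nx)|\le2C|y|$. So it is the constant $\mu(x)=\lim_{t\to\infty}\E\,d(0,tx)/t$. The function $\mu$ is a seminorm, and $d(nx,ny)/n\to\mu(x-y)$ in $L^1$. We first show that $\mu(e)=0$ for some mixing vector $e$.

In case (A), let $w$ be a unit vector orthogonal to $v_i$. Then $f(tw)=g_i(0)+G(t)$, where $G$ is a centred stationary $C^2$ Gaussian process, independent of $g_i(0)$, with variance $\sigma^2>0$. Conditioning on $g_i(0)$ and applying Rice's formula gives, almost surely,
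\[ \mu(w)\le C\exp\big(-g_i(0)^2/(2\sigma^2)\big). \]
As $g_i(0)$ is unbounded, $\mu(w)=0$. Taking $i=1,2$ shows that $\mu\equiv0$.

In case (B) we must show that $\mu$ is not a norm. A tree metric satisfies the four-point condition
\[ d(a,a')+d(b,b')\le\max\{d(a,b)+d(a',b'),\ d(a,b')+d(a',b)\}. \]
Applying it with $a=-a'=nx$ and $b=-b'=ny$ gives
\begin{equation}\label{e:four}
\mu(x)+\mu(y)\le\max\{\mu(x-y),\mu(x+y)\}.
\end{equation}
If $\mu$ were a norm, by continuity we could find $x,y$ with $\mu(x)=\mu(y)=1$ and $\mu(x+y)=\mu(x-y)$. Then $\mu(x\pm y)\ge2$ by \eqref{e:four}. Applying \eqref{e:four} to $x+y$ and $x-y$ would give $4\le2$.

So we may assume that $e_1$ is mixing and $\mu(e_1)=0$. Let $\nu$ be the expected number of roots of $\HH$ per unit length. Define $d_n$ like $d$, but using only paths in $\R\times[-n,\infty)$. Distinct roots in $(0,mR)$ start disjoint nodal rays, each of which separates $0$ from $mRe_1$ in $\HH$. On the other hand, we can join these two points by rising to height $n$, passing through the points $(iR,n)$ for $0\le i\le m$, and descending. By stationarity,
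\[ \nu mR\le\E\,d_0(0,mRe_1)\le2Cn+m\,\E\,d_n(0,Re_1). \]
Divide by $mR$ and let $m\to\infty$, then $n\to\infty$, then $R\to\infty$. Since $d_n(0,Re_1)$ is integrable and decreases to $d(0,Re_1)$, we get $\nu\le\mu(e_1)=0$. So there are almost surely no roots.

Suppose that with positive probability an unbounded component of $\{f<0\}\cap\HH$ meets the axis. By ergodicity and symmetry, this happens almost surely for both signs, and (P) produces a root. Hence all components of $\{f<0\}\cap\HH$ that meet the axis are bounded. By transversality, their closures are the components of $\{f\le0\}\cap\HH$ that meet the axis. The lower half-plane is treated in the same way.
\end{proof}

For the next proof, let $\cH$ be the Cameron--Martin space of $f$. It is the closed span of the functions $u_x=\kappa(\cdot-x)$, with $\langle h,u_x\rangle=h(x)$, and it is invariant under translations. For $h\in\cH$, the laws of $f$ and $f+h$ have the same null sets.

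Every $h\in\cH$ tends to zero at infinity in each horizontal strip, together with its gradient. This holds for $h=u_x$, since $e_1$ is mixing and $\kappa$ has bounded second derivatives. It extends to $\cH$ because $|h|+|\nabla h|\le C\|h\|_{\cH}$.

\begin{proof}[Proof of Proposition \ref{p:finite}]
Suppose not. By ergodicity, $\mathcal T_\infty$ is then almost surely infinite.

\smallskip
\emph{Step 1: $\mathcal T_\infty$ is a bi-infinite path.} A \emph{tripod} is an embedded tree with three leaves, which lie on three distinct unbounded nodal lines, and which otherwise avoids the nodal set. If $\mathcal T_\infty$ has a vertex of degree at least three with positive probability, then for some $r$ the disc $B_r$ contains a tripod with positive probability.

Pack at least $cR^2$ disjoint translates of $B_r$ into $B_R$, and choose one tripod in each translate that has one. Let $t$ be the number chosen, and let $a$ be the number of arcs in which unbounded lines meet $B_R$. These arcs end on $\partial B_R$, so $\E a\le CR$, whereas $\E t\ge cR^2$. Contracting each arc to a point gives a simple bipartite planar graph with $t+a$ vertices and $3t$ edges. Euler's formula yields $3t\le2(t+a)$, which is impossible for large $R$.

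So $\mathcal T_\infty$ is a path. If it were infinite in one direction only, the sign of $f$ on its end vertex would contradict (S). Thus every unbounded domain is bordered by exactly two unbounded lines.

\smallskip
\emph{Step 2: Neighbouring lines are close infinitely often.} Let $\gamma$ be a simple polygonal path with rational vertices, let $\delta>0$ be rational, and let $\Gamma\ne\Gamma'$ be unbounded nodal lines. Call $\gamma$ a \emph{$\delta$-rung} from $\Gamma$ to $\Gamma'$ if:
\begin{itemize}
\item $f$ has exactly two zeros on $\gamma$, the first on $\Gamma$ and the second on $\Gamma'$;
\item $|f|\ge\delta$ at the vertices of $\gamma$, and $|f|+|\partial_\gamma f|\ge\delta$ along its edges, where $\partial_\gamma$ is the tangential derivative.
\end{itemize}
Two unbounded lines that border a common domain are joined by a rung for some $\gamma$ and $\delta$.

Fix $\gamma$ and $\delta$. Let $M(\Gamma,\Gamma')\subset\Gamma$ be the set of first zeros of those translates $\gamma+ze_1$, $z\in\Z$, that are $\delta$-rungs from $\Gamma$ to $\Gamma'$. We claim that almost surely each non-empty $M(\Gamma,\Gamma')$ accumulates at both ends of $\Gamma$. This set is locally finite, so otherwise it has a first or a last point along $\Gamma$. Call such a point \emph{extreme}. By Step 1, each line carries at most four extreme points.

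Fix a rational $s$. Count the pairs $(x,y)$ in which $x$ is a zero on $\R\times\{s\}$ and $y$ is an extreme point on the nodal line of $x$. By invariance under $\Z e_1$, the expected number of pairs with $y_1\in[0,1)$ equals the expected number with $x_1\in[0,1)$. The latter is finite by Rice's formula. However, Proposition \ref{p:half} and stationarity show that an unbounded line which meets $\R\times\{s\}$ does so infinitely often. So almost surely no such line carries an extreme point.

An unbounded nodal line that avoids all rational heights must be a horizontal straight line. Bulinskaya's lemma, applied to $s\mapsto(f(0,s),f(1,s))$, shows that there are none. This proves the claim, simultaneously for the countably many pairs $(\gamma,\delta)$.

\smallskip
\emph{Step 3: Merging three domains.} Lemma \ref{l:major} below, with $h_1=\kappa$ and $h_2=0$, gives a non-negative function in $\cH$ that is positive at the origin. Choose $r$ and $b$ such that, with positive probability, $f>-b$ on $\overline{B_r}$ and three distinct unbounded positive domains $D_1,D_2,D_3$ meet $B_r$. Summing multiples of translates, we obtain $h\in\cH$ with $h\ge0$ everywhere and $h\ge b$ on $\overline{B_r}$.

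On this event, $D_1,D_2,D_3$ and $\overline{B_r}$ lie in a single positive domain $\tilde D$ of $\tilde f=f+h$. The conclusions of Steps 1 and 2 hold almost surely for $\tilde f$. So $\tilde D$ lies between two unbounded nodal lines $\Gamma,\Gamma'$ of $\tilde f$, and for some $\gamma$ and $\delta$ there are $\delta$-rungs $\gamma+ze_1$ of $\tilde f$ from $\Gamma$ to $\Gamma'$ arbitrarily far towards both ends of $\Gamma$. By the Schoenflies theorem, the closed region between $\Gamma$ and $\Gamma'$ is homeomorphic to $\R\times[0,1]$. Hence we can choose two of these rungs which, together with arcs of $\Gamma$ and $\Gamma'$, enclose $B_r$, and which are so far away that $|h|+|\nabla h|<\delta$ on both.

Each $D_i$ is connected and unbounded, meets $B_r$, and avoids $\Gamma\cup\Gamma'$. It therefore meets one of the two rungs. On either rung, and for every $\theta\in[0,1]$, the function $\tilde f-\theta h$ has no zero at a vertex and no double zero on an edge. So its pattern of signs is $-,+,-$ for all $\theta$. In particular $f$ is positive on a single subarc of the rung, and each rung meets at most one $D_i$. There are three domains and two rungs, a contradiction.
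\end{proof}

\section{Concentration of the threshold}\label{s:conc}

In this section we prove Proposition \ref{p:sharp}, using two standard facts (see \cite{ch14}). Let $X$ be a centred Gaussian vector, let $X'$ be an independent copy, and put $X^s=sX+\sqrt{1-s^2}X'$ for $s\in[0,1]$. For smooth $F,G$ with bounded gradients,
\begin{equation}\label{e:cov}
\Cov(G(X),F(X))=\int_0^1\sum_{i,j}\Cov(X_i,X_j)\,\E\big[\partial_iG(X)\,\partial_jF(X^s)\big]\,ds .
\end{equation}
For measurable $u$ with values in $[0,1]$, H\"older's inequality and hypercontractivity give
\begin{equation}\label{e:hyp}
\E[u(X)u(X^s)]\le\E[u(X)^{1+s}]^{2/(1+s)}\le\E[u(X)]^{1+(1-s)/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Define
\[ \Phi(f)=\min\{\eps,\max\{T_{\mathcal P}(f),0\}\}\qquad\text{and}\qquad F=\frac1w\sum_{z=1}^w\Phi\big(f(\cdot+ze_1)\big). \]
Then $\E F\le\eps/2$, and the event in the proposition is $\{F<\eps\}$. We will show that, for $w\ge100$ and $\theta\ge0$,
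\begin{equation}\label{e:mgf}
\Lambda(\theta):=\log\E\,e^{\theta(F-\E F)}\le\theta^2\Big(\psi(c\sqrt w)+\frac{C(1+\theta)}{\log w}\Big),
\end{equation}
with $c,C$ independent of $\mathcal P$. Given this, take $\theta=(8/\eps)\log\log w$. By the assumption on $\psi$, we have $\Lambda(\theta)\le\theta\eps/4$ for large $w$. Markov's inequality then gives $\P(F\ge\eps)\le e^{-\theta\eps/4}=(\log w)^{-2}$, as required.

It is enough to prove \eqref{e:mgf} when $\Phi(f)=\phi(f(y_1),\dots,f(y_m))$, where $\phi$ is smooth, takes values in $[0,1]$, and has non-negative partial derivatives with sum at most one. To see this, replace $\mathcal P$ by a countable subfamily that is dense for the Hausdorff metric, which does not change $T_{\mathcal P}$. Then approximate it by finite subfamilies, approximate each path by finite sets, and mollify. The bound \eqref{e:mgf} passes to each limit by bounded convergence.

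Now $F$ depends on finitely many values of $f$, and we view its gradient as the measure
\[ \pi=\frac1w\sum_{z=1}^w\sum_{l=1}^m\partial_l\phi\big(f(y_1+ze_1),\dots,f(y_m+ze_1)\big)\,\delta_{y_l+ze_1}. \]
It is non-negative and has mass at most one. Let $\pi_s$ be the same measure for the field $sf+\sqrt{1-s^2}f'$, where $f'$ is an independent copy of $f$.

In case (A) put $\lambda_i(x)=\langle x,v_i\rangle/\langle e_1,v_i\rangle$ for $1\le i\le k$. In case (B) put $k=1$ and $\lambda_1(x)=x_1$. Let $r=\sqrt w$. In both cases $\lambda_i(e_1)=1$, and $|\kappa(x)|\le\psi(cr)$ whenever $\min_i|\lambda_i(x)|\ge r$. Applying \eqref{e:cov} with $G=e^{\theta F}$ gives
\begin{equation}\label{e:deriv}
\Lambda'(\theta)=\frac{\Cov(e^{\theta F},F)}{\E\,e^{\theta F}}\le\theta\Big(\psi(cr)+\kappa(0)\int_0^1\frac{\E[e^{\theta F}Y_s]}{\E\,e^{\theta F}}\,ds\Big),
\end{equation}
where $Y_s=(\pi\otimes\pi_s)\{(x,y):\min_i|\lambda_i(x-y)|<r\}\in[0,1]$.

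Consider the strips $S_{ij}=\{jr\le\lambda_i<(j+2)r\}$, $j\in\Z$. We have
\[ Y_s\le\sum_{i,j}\pi(S_{ij})\pi_s(S_{ij})\qquad\text{and}\qquad\sum_{i,j}\pi(S_{ij})\le2k. \]
By stationarity, the expected coefficients in $\pi$ do not depend on $z$. For each $l$, at most $2r+1$ of the points $y_l+ze_1$ lie in a given strip. Hence
\[ \E\,\pi(S_{ij})\le(2r+1)/w\le\alpha:=3/\sqrt w , \]
and \eqref{e:hyp} yields $\E Y_s\le2k\alpha^{(1-s)/2}$. Since $1\le e^{\theta F}\le e^\theta$, the integral in \eqref{e:deriv} is at most
\[ \int_0^1\min\big\{1,\,2ke^\theta\alpha^{(1-s)/2}\big\}\,ds\le\frac{2(1+\theta+\log(2k))}{\log(1/\alpha)}\le\frac{C(1+\theta)}{\log w}. \]
Integrating \eqref{e:deriv} in $\theta$ proves \eqref{e:mgf}.
\end{proof}

\section{The weak FKG inequality}\label{s:fkg}

The variance condition \eqref{e:q} implies that any two shifts of the field are dominated by a single shift of comparable cost. This is a quantitative form of the classical duality between normal and generating cones.

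\begin{lemma}\label{l:major}
Let $f$ be a centred Gaussian field on a set $\mathcal X$ with $q(f)\le q<\infty$. Let $(u_x)_{x\in\mathcal X}$ be vectors in a Hilbert space $\cH$ with $\langle u_x,u_y\rangle=\E[f(x)f(y)]$. For all $h_1,h_2\in\cH$ there is $h\in\cH$ such that
\[ \langle h,u_x\rangle\ge\max\{\langle h_1,u_x\rangle,\langle h_2,u_x\rangle\}\ \text{ for all }x,\qquad\|h\|^2\le q\big(\|h_1\|^2+\|h_2\|^2\big). \]
\end{lemma}

\begin{proof}
Closed balls of $\cH$ are weakly compact, so we may assume that $\mathcal X$ is finite. Write $m_x=\max_i\langle h_i,u_x\rangle$ and $M^2=q(\|h_1\|^2+\|h_2\|^2)$, and put $u(c)=\sum_xc_xu_x$ for $c\in\R^{\mathcal X}$.

If there is no such $h$, then the compact convex set $\{(\langle h,u_x\rangle)_x:\|h\|\le M\}$ is disjoint from the closed convex set $m+[0,\infty)^{\mathcal X}$. Strict separation gives $c\in[0,\infty)^{\mathcal X}$ with $M\|u(c)\|<\sum_xc_xm_x$. Split $c=a+b$, where $a$ is the restriction of $c$ to those $x$ with $m_x=\langle h_1,u_x\rangle$. By the Cauchy--Schwarz inequality and \eqref{e:q},
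\begin{align*}
\sum_xc_xm_x&=\langle h_1,u(a)\rangle+\langle h_2,u(b)\rangle\\
&\le\big(\|h_1\|^2+\|h_2\|^2\big)^{1/2}\big(\|u(a)\|^2+\|u(b)\|^2\big)^{1/2}\le M\|u(c)\|,
\end{align*}
which is a contradiction.
\end{proof}

\begin{remark}\label{r:gap}
If $f$ is continuous, stationary and non-zero with $q(f)<\infty$, the lemma gives a non-zero function $h\ge0$ in its Cameron--Martin space. This is impossible when the spectral measure vanishes near the origin. In that case $h$ is orthogonal to every translate of a non-negative Schwartz function whose Fourier transform has sufficiently small support.
\end{remark}

We combine the lemma with the Bou\'e--Dupuis formula \cite{bd98}. If $W$ is a standard Brownian motion in $\R^n$ and $F:\R^n\to\R$ is bounded and Borel, then
\begin{equation}\label{e:bd}
V(F):=-\log\E\,e^{-F(W_1)}=\inf_v\E\Big[F\Big(W_1+\int_0^1v_t\,dt\Big)+\frac12\int_0^1|v_t|^2\,dt\Big],
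\end{equation}
where $v$ ranges over progressively measurable processes with $\E\int_0^1|v_t|^2dt<\infty$.

\begin{proof}[Proof of Theorem \ref{t:fkg}]
Let $q\ge q(f)$. Suppose first that $A$ and $B$ depend only on the values of $f$ on a finite set $\mathcal X$, and realise these values as $\langle W_1,u_x\rangle$ with $u_x\in\R^n$. For $\lambda>0$, let $F_1(y)$ be $0$ if $(\langle y,u_x\rangle)_x\in A$, and $\lambda$ otherwise. Define $F_2$ from $B$ in the same way.

Given drifts $v^1,v^2$, let $v_t$ be the vector of least norm provided by Lemma \ref{l:major} for the pair $(v^1_t,v^2_t)$. It is unique and is a Borel function of this pair, so $v$ is an admissible drift. As $A$ and $B$ are increasing, $F_i(W_1+\int v)\le F_i(W_1+\int v^i)$. Using $F_i\ge0$ and $q\ge1$, we get from \eqref{e:bd} that
\[ V(F_1+F_2)\le q\sum_{i=1,2}\E\Big[F_i\Big(W_1+\int_0^1v^i_t\,dt\Big)+\frac12\int_0^1|v^i_t|^2\,dt\Big]. \]
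Optimising over $v^1$ and $v^2$ gives $V(F_1+F_2)\le q(V(F_1)+V(F_2))$. Letting $\lambda\to\infty$ gives \eqref{e:fkg}.

For general $A$ and $B$, take compact sets $A'\subset A$ and $B'\subset B$, and a dense sequence $(x_i)$ in $\R^d$. Let $A_n$ be the set of functions that dominate some element of $A'$ on $\{x_1,\dots,x_n\}$, and define $B_n$ likewise. These are closed increasing sets which contain $A'$ and $B'$, and they shrink as $n$ grows. By compactness, a function in $\bigcap_nA_n$ dominates some element of $A'$ everywhere, so it lies in $A$. The same holds for $B$. Therefore
\[ \P(f\in A\cap B)\ge\lim_n\P(f\in A_n\cap B_n)\ge\big(\P(f\in A')\,\P(f\in B')\big)^q, \]
and \eqref{e:fkg} follows by inner regularity.

Conversely, assume \eqref{e:fkg}. Let $Y,Z$ be as in \eqref{e:q}, with variances $a,b$, which we may take to be positive. The events $\{Y\ge ta\}$ and $\{Z\ge tb\}$ are increasing, so as $t\to\infty$,
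\[ \P\big(Y+Z\ge t(a+b)\big)\ge\exp\big(-(1+o(1))\,q\,t^2(a+b)/2\big). \]
Comparing with the Gaussian tail of $Y+Z$ gives $a+b\le q\Var(Y+Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
In case (A), a non-negative combination of values of $f$ is a sum of independent non-negative combinations of values of the $g_i$. Adding the inequalities \eqref{e:q} for the $g_i$ proves the first claim.

For the second, write $Y=\int g\,d\nu_1$ and $Z=\int g\,d\nu_2$, where $\nu_1,\nu_2$ are finitely supported non-negative measures. Put
\[ \nu=\nu_1+\nu_2,\qquad E=\sum_{z\in\Z^d}\nu\big(z+[0,1)^d\big)^2,\qquad G(x)=(1+|x|)^{-d-\delta}. \]
The suprema of $G$ over unit cubes are summable, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:upper}
\iint G(x-y)\,\nu(dx)\nu(dy)\le CE .
\end{equation}
For small $a>0$, the function $\varphi(\xi)=\prod_j(1-|\xi_j|/a)_+$ satisfies $\rho\ge c\varphi\,d\xi$. Its Fourier transform is non-negative, and is bounded away from zero on $[-1,1]^d$. Hence
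\[ \Var(Y+Z)=\int|\hat\nu|^2\,d\rho\ge c\iint\hat\varphi(x-y)\,\nu(dx)\nu(dy)\ge cE . \]

If $K\ge-CG$, then \eqref{e:upper} gives $-2\Cov(Y,Z)\le CE\le C\Var(Y+Z)$, and \eqref{e:q} follows for some finite $q$.

Suppose instead that $\rho\le CG\,d\xi$. Then $\rho\le C\sum_{\zeta\in\Z^d}G(\zeta)e^{-|\xi-\zeta|^2}d\xi$. Uniformly in $\zeta$ and $i\in\{1,2\}$, \eqref{e:upper} gives
\[ \int e^{-|\xi-\zeta|^2}|\hat\nu_i(\xi)|^2\,d\xi\le C\iint e^{-|x-y|^2/4}\,\nu(dx)\nu(dy)\le CE . \]
Summing over $\zeta$ yields $\Var Y+\Var Z\le CE\le C\Var(Y+Z)$.
\end{proof}

\end{document}
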